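\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Operator formulas for weighted monotone triangles]{Operator formulas for weighted monotone triangles -- three colours and the sum of the entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Fischer's master theorem on operator formulas to a wider class of recursions. This gives an operator formula for monotone triangles with prescribed bottom row whose entries are weighted by three colours. Conversely, we prove that among all products of non-zero weights attached to the entries, these are the only ones that admit an operator formula of Fischer's normalized shape. For the weight $P^{\text{sum of the entries}}$, about which Fischer asked in 2009, no normalization is needed: a formula built from commuting difference operators exists if and only if $P^3=1$.
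\end{abstract}

\maketitle

\section{Introduction}

A {\it monotone triangle} of order $n$ is an array of integers
$$
\begin{array}{ccccccc}
 & & & a_{n-1,1} & & & \\
 & & \dots & & \dots & & \\
 & a_{1,1} & & \dots & & a_{1,n-1} & \\
a_{0,1} & & a_{0,2} & & \dots & & a_{0,n}
\end{array}
$$
with $a_{i-1,j} \le a_{i,j} \le a_{i-1,j+1}$ and $a_{i,j}<a_{i,j+1}$. Without the strict inequalities it is a Gelfand--Tsetlin pattern. Write $E_xp(x)=p(x+1)$, $\Delta_x=E_x-\id$ and $\nabla_x=\id-E_x^{-1}$. Fischer \cite{F06} proved that the monotone triangles with bottom row $(k_1,\ldots,k_n)$ are counted by
\begin{equation}\label{formula}
\prod_{1\le s<t\le n} r(E_{k_s},E_{k_t}) \prod_{1\le i<j\le n}\frac{k_j-k_i}{j-i},
\end{equation}
where $r(X,Y)=1-X+XY$. Her master theorem \cite[Theorem 3]{F10} solves a general recursion by a formula of this kind. It covers all Laurent polynomials
\begin{equation}\label{shape}
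r(X,Y)=Y+(X-1)(Y-1)\,s(X,Y),
\end{equation}
a weight $Q$ for each entry with $a_{i-1,j}<a_{i,j}<a_{i-1,j+1}$, and a $P$--weight on a larger class of patterns. In \cite[Section 6]{F10} she asks whether there is an operator formula for monotone triangles with the weight $P^{\text{sum of the entries}}$, or with a related weight.

Fischer and Schreier-Aigner \cite{FS} later replaced the second product in \eqref{formula} by a Schur polynomial and admitted more general polynomials $r$. Their generating functions are closely related to the spin Hall--Littlewood functions of Borodin and Petrov \cite{BP}, see \cite{FG}. The weights in \cite{FS} involve the row sums, but always together with factors that record how an entry compares with its neighbours, so they do not give the sum of the entries itself. An extension of \eqref{formula} to trapezoids is due to Fischer and H\"ongesberg \cite{FH}.

\medskip

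In this article we consider all weights of the form
\begin{equation}\label{weight}
\prod_{i=1}^{n-1}\prod_{j=1}^{n-i} w_{i,j}(a_{i,j}+j),
\end{equation}
where the $w_{i,j}:\Z\to\C\setminus\{0\}$ are arbitrary functions. The shift by $j$ is only a convenience, and the prescribed bottom row carries no weight. Our first result concerns the case where an entry is weighted by its {\it colour} $a_{i,j}+j-i \bmod 3$.

\begin{theo}\label{colour}
Let $w:\Z\to\C\setminus\{0\}$ have period $3$, and put
$$
G_x=w(x)^{-1}E_x\Delta_x,\qquad H_x=w(x-2)\Delta_x-w(x-1)\nabla_x .
$$
The generating function of monotone triangles with bottom row $k_1<\dots<k_n$ with respect to the weight $\prod_{i\ge1,\,j} w(a_{i,j}+j-i)$ is the value at $x_j=k_j+j$ of
$$
\prod_{1\le s<t\le n}\left(\id-G_{x_s}H_{x_t}\right)\det_{1\le i,j\le n} f_{j-1}(x_i),
$$
where $f_0=1$ and
$f_r(x)=\sum\limits_{l_1=0}^{x-1}w(l_1-1)\sum\limits_{l_2=0}^{l_1-1}w(l_2-2)\cdots\sum\limits_{l_r=0}^{l_{r-1}-1}w(l_r-r)$.
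\end{theo}

Throughout, $\sum_{l=x}^{y-1}$ means $-\sum_{l=y}^{x-1}$ if $y<x$. The determinant is the generating function of Gelfand--Tsetlin patterns with the same weight.

These weights come from three--colourings of the square lattice. That model was solved by Baxter \cite{Ba}, and the case corresponding to the bottom row $(1,\ldots,n)$ was studied by Razumov and Stroganov \cite{RS} and by Rosengren \cite{Ro}. It is a specialization of the elliptic solid--on--solid model, for which symmetrization formulas in theta functions are known \cite{Bo,PRS}. Thus the solvability of the model is not new. The contribution of Theorem~\ref{colour} is the explicit operator, valid for every bottom row.

\medskip

In order to state converse results, we have to say what an operator formula is. As in \cite{F10}, the row--by--row recursion extends each generating function to all $(k_1,\ldots,k_n)\in\Z^n$, see Section~\ref{three}. For the weight $P^{\text{sum of the entries}}$, this is the unique extension that is a polynomial in the $k_j$ and the $P^{k_j}$. Consider a finite sum
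$$
V=\sum_{p,q\in\Z} v_{p,q}(x,y)\,E_x^pE_y^q
$$
with arbitrary coefficients $v_{p,q}:\Z^2\to\C$, and let $V_{s,t}$ be its copy in the variables $(x_s,x_t)$. We say that a weighted enumeration has an {\it operator formula} if there are such a $V$, whose copies $V_{s,t}$ ($s\ne t$) commute, an integer $\mu$, and antisymmetric functions $\Psi_n$ on $\Z^n$, such that the generating function is
\begin{equation}\label{def}
\Big(\prod_{1\le s<t\le n}V_{s,t}\,\Psi_n\Big)(k_1+\mu,k_2+2\mu,\ldots,k_n+n\mu)
\end{equation}
for all $n$ and all $k\in\Z^n$. (If only increasing $k$ were considered, $V=\id$ would always do.) The formula is {\it normalized} if $\mu=1$ and $V$ fixes every function that depends on just one of the two variables. For constant coefficients this is condition \eqref{shape}, with $V=r(E_x,E_y)E_y^{-1}$.

The next theorem answers Fischer's question for formulas of the type \eqref{def}.

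\begin{theo}\label{sum}
Let $P\in\C\setminus\{0\}$. The enumeration of monotone triangles with respect to the weight $\prod_{i\ge1,\,j}P^{a_{i,j}}$ has an operator formula if and only if $P^3=1$. In that case the generating function is the value at $x_j=k_j+j$ of
$$
\prod_{1\le s<t\le n}\Big(\id-P^{x_t-x_s+1}E_{x_s}\Delta_{x_s}(\Delta_{x_t}-P\,\nabla_{x_t})\Big)\prod_{1\le i<j\le n}\frac{P^{x_j}-P^{x_i}}{P^j-P^i},
$$
where the last product is read as a Laurent polynomial in $P$.
\end{theo}

For normalized formulas we can classify all weights.

\begin{theo}\label{class}
The enumeration of monotone triangles with respect to the weight \eqref{weight} has a normalized operator formula if and only if
$$
w_{i,j}(x)=c_{i,j}\,w(x-i)
$$
for some constants $c_{i,j}$ and some function $w$ of period $3$.
\end{theo}

In Section~\ref{master} we state a master theorem that contains the one of \cite{F10}. We deduce Theorem~\ref{colour} from it in Section~\ref{three} and prove it in Section~\ref{proofmain}. Section~\ref{sections} provides the tools for the converse results. Theorem~\ref{sum} is proved in Section~\ref{proofsum}, where we also add the $Q$--weight, and Theorem~\ref{class} is proved in Section~\ref{proofclass}. Section~\ref{future} lists what remains open.

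\section{The summation operator and the master theorem}\label{master}

Let $\F$ be a vector space of functions $\Z\to\C$ that contains the constants. We regard the elements of $\F^{\otimes n}$ as functions of $n$ variables and write $f\wedge g=f\otimes g-g\otimes f$. A {\it weight} is a nowhere vanishing function $w$ such that $D=w^{-1}\Delta$ maps $\F$ onto itself. Indices of $w$ are inherited by $D$. A {\it rule} is a linear map $K:\F\otimes\F\to\F$, also written $f*g=K(f\otimes g)$, such that $1*1$ is constant. We put
$$
c=1*1,\qquad Lf=1*f,\qquad Mf=f*1 .
$$

A rule and weights $w_1,\ldots,w_{n-1}$ define a {\it summation operator} $\Sigma:\F^{\otimes(n-1)}\to\F^{\otimes n}$. Given $A$, regard
\begin{equation}\label{multi}
\sum_{l_1=x_1^+}^{x_2^--1}\ \sum_{l_2=x_2^+}^{x_3^--1}\cdots\sum_{l_{n-1}=x_{n-1}^+}^{x_n^--1}w_1(l_1)\cdots w_{n-1}(l_{n-1})\,A(l_1,\ldots,l_{n-1})
\end{equation}
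as a function of $x_1^-,x_1^+,\ldots,x_n^-,x_n^+$. Then $\Sigma A$ is obtained by applying $K$ to each pair $(x_j^-,x_j^+)$, which turns the pair into one variable $x_j$. The idea of doubling the variables goes back to \cite{F10}.

If $A=D_1g_1\otimes\dots\otimes D_{n-1}g_{n-1}$, then \eqref{multi} equals $\prod_j\big(g_j(x_{j+1}^-)-g_j(x_j^+)\big)$. So $\Sigma A$ is a sum of $2^{n-1}$ terms, which we call its {\it expansion}. Each $g_j$ goes either left to $x_j$, with a minus sign, or right to $x_{j+1}$. The variable $x_j$ then contributes
$$
c,\qquad Lg_j,\qquad Mg_{j-1}\qquad\text{or}\qquad g_{j-1}*g_j,
$$
according to whether it receives nothing, only $g_j$, only $g_{j-1}$, or both.

Now suppose that for each row $i\ge1$ we have a rule $K_i$, with associated $c_i,L_i,M_i$, and weights $w_{i,1},w_{i,2},\ldots$. Let $\Sigma_i$ be the summation operator of row $i$. For $\phi\in\F$ we define
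$$
\alpha_n^\phi=\Sigma_1\Sigma_2\cdots\Sigma_{n-1}\phi,\qquad \alpha_n=\alpha_n^1 .
$$
If $w_{i,j}=w_i$ does not depend on $j$, we put $f_0=1$ and
\begin{equation}\label{fr}
f_r(x)=\sum_{l_1=0}^{x-1}w_1(l_1)\sum_{l_2=0}^{l_1-1}w_2(l_2)\cdots\sum_{l_r=0}^{l_{r-1}-1}w_r(l_r).
\end{equation}
Let $f_r^\phi$ be the same sum with the additional factor $\phi(l_r)$, and let $f_0^\phi=\phi$. We abbreviate $\det_{1\le i,j\le n}g_j(x_i)$ by $\det(g_1,\ldots,g_n)$.

\begin{theo}\label{main}
Suppose that $w_{i,j}=w_i$. Let $\mathcal A$ be a commutative algebra with representations $\rho_0,\rho_1,\ldots$ on $\F$ such that $D_i\,\rho_{i-1}(Y)=\rho_i(Y)\,D_i$ for all $Y\in\mathcal A$. Let $V\in\mathcal A\otimes\mathcal A$ and $V^{(i)}=(\rho_i\otimes\rho_i)(V)$. Assume that, for all $i\ge1$ and $f,g\in\F$,
\begin{enumerate}
\item[(i)] $V^{(i-1)}(f\otimes1)=L_if\otimes1$ and $V^{(i-1)}(1\otimes f)=1\otimes M_if$,
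\item[(ii)] $K_iV^{(i-1)}(f\wedge g)=0$.
\end{enumerate}
Then, for all $n\ge1$ and $\phi\in\F$,
$$
\alpha_n^\phi=c_1\cdots c_{n-1}\prod_{1\le s<t\le n}V^{(0)}_{s,t}\ \det\big(f_0,\ldots,f_{n-2},f_{n-1}^\phi\big).
$$
\end{theo}

For every $V$ there is an obvious choice of rules, namely
\begin{equation}\label{obvious}
(K_iF)(x)=\big(V^{(i-1)}_{2,1}F\big)(x,x).
\end{equation}
Here (i) holds because $\rho_{i-1}(\mathcal A)$ preserves $\ker D_i=\C$, and (ii) holds because $V_{2,1}V_{1,2}$ is symmetric.

This special case already contains \cite[Theorem 3]{F10}. For generic $P$, take $\F=\C[P^x]$ and $w_i(x)=P^x$. Let $\mathcal A$ be generated by $(\id+D)^{\pm1}$, with all $\rho_i$ the inclusion, and let $V$ be $Q^{-1}$ times the two--variable operator in that theorem. By induction on $n$, Fischer's summation operator has the same expansion as $\Sigma$, with two differences. A variable that receives nothing contributes $1$ instead of $c=Q$, and a variable that receives two functions contributes an extra factor $Q$. There is always one more variable of the first kind than of the second, so her operator is $Q^{-1}\Sigma$. Her formula is then the case where $\phi$ is a $P$--binomial coefficient.

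Similarly, \eqref{obvious} with $\mathcal A=\C[X^{\pm1}]$, $\rho_i(X)=Z_iE$ and $w_i(x)=(Z_i/Z_{i-1})^x$ gives formulas of the kind found in \cite{FS}, in which shift operators act on a Schur polynomial in the $Z_i$. Theorem~\ref{colour} uses a pair $(K,V)$ that is not related by \eqref{obvious}.

\section{The three--colour enumeration of monotone triangles}\label{three}

Let $\F$ be the space of all functions, and use in every row the {\it monotone rule}
\begin{equation}\label{mono}
f*g=fg+\nabla f\cdot\Delta g .
\end{equation}
It has $c=1$ and $L=M=\id$. Let $k_1<\dots<k_n$, $x_j=k_j+j$ and $l_j=a_j+j$. At $x_j^\pm=x_j$, the sum \eqref{multi} runs over all rows with $k_j\le a_j\le k_{j+1}$. The operator $\nabla_{x_j^-}\Delta_{x_j^+}$ extracts, with a minus sign, the terms with $a_{j-1}=a_j=k_j$. It gives zero for $j=1$ and $j=n$. It also gives zero when applied for two adjacent values of $j$, and two adjacent coincidences are indeed impossible.

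By inclusion--exclusion, $\Sigma$ is therefore the weighted sum over all strictly increasing rows that can be placed above $k$. Hence $\alpha_n(k_1+1,\ldots,k_n+n)$ is the generating function of monotone triangles with respect to \eqref{weight}. This expression is the extension to $\Z^n$ referred to in the introduction. The function $\phi$ is an additional weight on the top entry.

\medskip

{\it Proof of Theorem~\ref{colour}.} We have $w_i(x)=w(x-i)$, and so $D_i=E^{-i}GE^{i-1}$. The operator $G$ commutes with $E^3$. Moreover,
$$
(G^2f)(x-3)=\frac{1}{w(x-3)}\left(\frac{\Delta f(x)}{w(x-1)}-\frac{\nabla f(x)}{w(x-2)}\right),
$$
which shows that $H=w(0)w(1)w(2)\,E^{-3}G^2$. Let $\mathcal A$ be the commutative algebra generated by $G$ and $E^{\pm3}$, and put
$$
\rho_i(Y)=E^{-i}YE^i,\qquad V=\id-G\otimes H .
$$
Then $D_i\rho_{i-1}(Y)=E^{-i}GYE^{i-1}=\rho_i(Y)D_i$. Condition (i) holds because $G1=H1=0$.

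The rule \eqref{mono} commutes with simultaneous shifts, so it suffices to check (ii) for $i=1$. From the definitions,
$$
\nabla Gf(x)=\frac{Hf(x+1)}{w(x-1)w(x)},\qquad Gf(x-1)=\frac{\Delta f(x)}{w(x-1)} .
$$
Since $(Gf*Hg)(x)=\nabla Gf(x)\,Hg(x+1)+Gf(x-1)\,Hg(x)$, we obtain
\begin{multline*}
KV(f\otimes g)=f*g-Gf*Hg\\
=fg+\nabla f\,\Delta g+\Delta f\,\nabla g-\frac{w(x-2)}{w(x-1)}\,\Delta f\,\Delta g-\frac{(EHf)(EHg)}{w(x-1)w(x)} .
\end{multline*}
This is symmetric in $f$ and $g$, which is (ii). Theorem~\ref{main} now gives the formula, on all of $\Z^n$. \qed

\medskip

For $w\equiv1$ we have $V=E_y^{-1}(\id-E_x+E_xE_y)(\id-\Delta_x\Delta_y)$, which is Fischer's operator up to a shift and a symmetric factor.

If $P^3=1$, we may take $w(x)=P^x$. The sum of $j-i$ over all positions above the bottom row is zero, so this is the weight of Theorem~\ref{sum}. Here $G=P^{-x}E\Delta$ and $H=P^{x+1}(\Delta-P\nabla)$. Also, $f_r$ is $P^{-r}$ times the $P$--binomial coefficient $\genfrac[]{0pt}{}{x}{r}_P$. The Vandermonde evaluation then yields the formula displayed in Theorem~\ref{sum}.

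The connection with three--colourings is as follows. For a triangle with bottom row $(1,\ldots,n)$, the usual bijection gives the square $(m,x)$, $0\le m,x\le n$, the colour
$$
m+x+\#\{j: a_{n-m,j}\le x\} \pmod 3 .
$$
For fixed $m$, these integers run through $m,m+1,\ldots,n+2m$ and omit exactly the numbers $a_{n-m,j}+j+m-1$. So, up to a monomial factor and a cyclic relabelling of the colours, our generating function is the partition function of \cite{Ro} with colour weights $1/w$.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We follow the strategy of \cite[Section 5]{F10}.

\begin{lem}\label{key}
Suppose that $B\in\F^{\otimes(n-1)}$ is annihilated when $K$ is applied to any two adjacent variables. Then
\begin{multline*}
\Sigma\,(D_1\otimes\dots\otimes D_{n-1})B\\
=c\sum_{r=1}^n(-1)^{r-1}\prod_{s<r}L_{x_s}\prod_{t>r}M_{x_t}\,B(x_1,\ldots,x_{r-1},x_{r+1},\ldots,x_n).
\end{multline*}
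\end{lem}

{\it Proof.} Each term of the expansion is a linear function of $B$. If one factor goes right and the next one goes left, the term involves $K$ applied to these two variables, and so it vanishes. In the remaining terms the first $r-1$ factors go left and the others go right, for some $r$. \qed

\medskip

We prove the theorem by induction on $n$, the case $n=1$ being trivial. Let
$$
B=\prod_{1\le s<t\le n-1}V^{(0)}_{s,t}\ \det\big(f_1,\ldots,f_{n-2},f^\phi_{n-1}\big).
$$
The function $D_1f_r$ is the function $f_{r-1}$ formed with the weights $w_2,w_3,\ldots$, and $D_1$ intertwines $\rho_0$ and $\rho_1$. By the induction hypothesis,
$$
\Sigma_2\cdots\Sigma_{n-1}\phi=c_2\cdots c_{n-1}\,D_1^{\otimes(n-1)}B .
$$
The product of the $V^{(0)}_{s,t}$ with $(s,t)\ne(j,j+1)$ is symmetric in the variables $j$ and $j+1$. Hence $B$ is $V^{(0)}_{j,j+1}$ applied to a function that is antisymmetric in these variables. By (ii), Lemma~\ref{key} applies to $\Sigma_1$ and $B$.

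On functions that do not depend on $x_r$, condition (i) says that $V^{(0)}_{s,r}$ acts as $L_1$ in $x_s$, and that $V^{(0)}_{r,t}$ acts as $M_1$ in $x_t$. Therefore
$$
\alpha_n^\phi=c_1\cdots c_{n-1}\prod_{1\le s<t\le n}V_{s,t}^{(0)}\sum_{r=1}^n(-1)^{r-1}\det\big(f_1,\ldots,f^\phi_{n-1}\big)(x_1,\ldots,\widehat{x_r},\ldots,x_n).
$$
The sum is the expansion of $\det(1,f_1,\ldots,f_{n-1}^\phi)$ along its first column. \qed

\section{Sections and relations}\label{sections}

We work in one of the following two settings, with the same rule in every row.
\begin{enumerate}
\item[(A)] $\F$ consists of all functions, the rule is \eqref{mono}, and the $w_{i,j}$ are arbitrary.
\item[(B)] $\F$ is spanned by the functions $x^aP^{bx}$ with $a\ge0$ and $b\in\Z$, all weights are $P^x$, and
$$
f*g=fg+(Q-2)f\,Eg+Ef\,Eg,
$$
where $1-Q$ is not an integer power of $P$. Here $c=Q$, $L=\id+(Q-1)E$ and $M=E+(Q-1)\id$.
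\end{enumerate}
Setting (B) is needed only for Theorem~\ref{PQ} below. In both settings $c\neq0$, and $L$ and $M$ are bijective. We also record the following fact.
\begin{equation}\label{dense}
\parbox{0.82\textwidth}{The kernel of a product of $r$ operators $D_{i,j}$ has dimension $r$, and its elements take arbitrary values on any $r$ consecutive integers.}
\end{equation}
Indeed, the kernel is defined by a recurrence of order $r$ whose extreme coefficients never vanish. The operator $L$ maps such a kernel onto itself. In (B) this is because $DE=P\,ED$.

A {\it section} of $A\in\F^{\otimes n}$ in the variables $p,p+1,\ldots,q$ is a linear combination of functions obtained by specializing all the other variables. Since $A$ is a finite sum of products, applying arbitrary linear functionals to the other variables also produces a section.

\begin{lem}\label{trunc}
If $F$ is a section of $A$ in the variables $p,\ldots,q$, then $\Sigma F$, formed with the weights $w_p,\ldots,w_q$, is a section of $\Sigma A$ in the variables $p,\ldots,q+1$.
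\end{lem}

{\it Proof.} It suffices to remove one variable at either end. Let $\theta$ be a functional on $\F$. The functional $\theta D_{n-1}M^{-1}$ kills the constants. Apply it to the last variable in the expansion of $\Sigma(D_1g_1\otimes\dots\otimes D_{n-1}g_{n-1})$. The terms in which $g_{n-1}$ goes left disappear, and the others add up to
$$
\theta(D_{n-1}g_{n-1})\,\Sigma(D_1g_1\otimes\dots\otimes D_{n-2}g_{n-2}).
$$
For the first variable use $-\theta D_1L^{-1}$. \qed

\medskip

Let $W_j^{(i)}\subseteq\F\otimes\F$ be spanned by the sections in the variables $j,j+1$ of all the functions $\Sigma_{i+1}\cdots\Sigma_{n-1}\phi$ with $\phi\in\F$ and $n>i+j$. Put $W_j=W_j^{(0)}$. A {\it relation} is a functional $F\mapsto\sum_{x,y}\gamma(x,y)F(x,y)$, where $\gamma$ has finite support.

\begin{lem}\label{W}
\begin{enumerate}
\item[(a)] $1\otimes Mf-Lf\otimes1\in W_j^{(i)}$ for all $f\in\F$.
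\item[(b)] If $(D_{i,j}\otimes D_{i,j+1})B\in W_j^{(i)}$, then
$$
(L\otimes L)B-c\,(1\otimes KB)\in W_j^{(i-1)},\qquad (M\otimes M)B-c\,(KB\otimes1)\in W_{j+1}^{(i-1)} .
$$
\item[(c)] A relation that annihilates the sections of all $\alpha_n$ in the variables $j,j+1$ annihilates $W_j$.
\end{enumerate}
\end{lem}

{\it Proof.} (a) We have
\begin{equation}\label{one}
\Sigma(Df)=c\,(1\otimes Mf-Lf\otimes1).
\end{equation}
By Lemma~\ref{trunc}, it suffices to show that the sections of the functions $\Sigma_{i+2}\cdots\Sigma_{n-1}\phi$ in the single variable $j$ span $\F$. For $j=1$ take $n=i+2$. For $j>1$ use (a) for $W^{(i+1)}_{j-1}$ and specialize the first variable. This yields the constants and all functions $Mf$.

(b) By the expansion, the value of $c^{-1}\Sigma(D_{i,j}f\otimes D_{i,j+1}g)$ at $(x,y,z)$ is
$$
Lf(x)Lg(y)+Mf(y)Mg(z)-Lf(x)Mg(z)-c\,(f*g)(y).
$$
Extend this linearly to $B$ and use Lemma~\ref{trunc}. Then specialize $z$ or $x$, respectively, and subtract the terms covered by (a).

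(c) Let $N$ be the kernel of $D_{n+r,1}\cdots D_{n+1,1}D_{n,1}$. We claim that each element of $N$ is a section of $\Sigma_n\cdots\Sigma_{n+r-1}1$ in the first variable. This is clear for $r=0$. For $r>0$ and $f\in N$, induction, Lemma~\ref{trunc} and \eqref{one} show that $Mf(y)-Lf(x)$ is a section in the first two variables. Specializing $y$ gives the constants and $Lf$, and the claim follows from $LN=N$.

By Lemma~\ref{trunc}, $\alpha_n^\phi$ is therefore a section of $\alpha_{n+r}$ in the first $n$ variables for each $\phi\in N$. Finitely many values of $\alpha_n^\phi$ depend on only finitely many values of $\phi$. By \eqref{dense}, these values can be matched by an element of $N$ if $r$ is large. \qed

\medskip

Now suppose that there is an operator formula \eqref{def}, and put $U=V_{2,1}$. The operator $V_{j+1,j}\prod_{s<t}V_{s,t}$ is symmetric in the variables $j$ and $j+1$, so it maps $\Psi_n$ to a function that is antisymmetric in them. This observation is due to Fischer \cite{F06,F10}. Together with Lemma~\ref{W}(c) it gives the relations
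\begin{equation}\label{exchange}
(UF)(x,y)+(UF)(y,x)=0\qquad (x,y\in\Z)
\end{equation}
for all $F$ in a translate of $W_j$. The translation depends only on $j$ and $\mu$. It is trivial in setting (A) if $\mu=1$.

If $V\Psi_2$ does not vanish at $(x,y)$, then some $v_{p,q}(x,y)$ is non-zero. If also $|x-y|$ is large, the two terms of \eqref{exchange} have disjoint supports. In that case \eqref{exchange} is a non-zero relation, supported within a bounded distance of $(x,y)$ and $(y,x)$.

\section{Proof of Theorem~\ref{sum} and the $Q$--weight}\label{proofsum}

The case $P^3=1$ was settled in Section~\ref{three}, so let $P^3\ne1$. We work in setting (A) with all weights equal to $P^x$. This changes each generating function only by a constant factor. The space $W=W_2^{(i)}$ does not depend on $i$. It is invariant under $E\otimes E$, since shifting all variables turns $\alpha_n^\phi$ into a multiple of $\alpha_n^{E\phi}$.

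Let $Jf(x)=\sum_{l=0}^{x-1}P^lf(l)$, so that $f_r=J^r1$. Put
$$
N_r=\ker D^r=\langle f_0,\ldots,f_{r-1}\rangle,\qquad W[r]=W+N_r\otimes\F,
$$
and
$$
Tg=K(f_1\wedge g)=P^{x-1}\Delta g-P^x\nabla g,\qquad X=JTD .
$$
The operator $T$ is surjective on $\F$.

\begin{lem}\label{full}
$N_r\otimes\F\subseteq W[2]$ for all $r$.
\end{lem}

{\it Proof.} Since $D\otimes D$ maps $N_{r+1}\otimes\F$ onto $N_r\otimes\F$, Lemma~\ref{W}(b) shows that
\begin{equation}\label{step}
(D\otimes D)B\in W[r]\quad\Longrightarrow\quad B\in W[r+1].
\end{equation}
In particular, $W[r+1]=W[r]$ implies $W[r+2]=W[r+1]$. So it suffices to prove that $W[3]=W[2]$ or that $W[2]=W[1]$.

By Lemma~\ref{W}, $W$ contains $1\wedge g$ and $f_1\wedge g-1\otimes Tg$ for all $g$. Using Lemma~\ref{W}(b) repeatedly, we find
\begin{equation}\label{pairs}
f_r\wedge g-f_{r-1}\otimes J^{r-1}TD^{r-1}g\in W[r-1]\qquad(r\ge1).
\end{equation}

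A further element of $W$ comes from triangles of order four. Let $g(0)=0$ and $\phi=D^3g$. Then $\alpha_2^\phi=(D\otimes D)(f_1\wedge Dg)$, and the expansion gives
$$
\alpha_3^\phi=\det(1,f_1,Dg)-1\otimes TDg\otimes1=D^{\otimes3}B,
$$
where $B=\det(f_1,f_2,g)-f_1\otimes Xg\otimes f_1$. All the factors in $B$ vanish at $0$. Hence only two terms of the expansion contribute to $\alpha_4^\phi(0,x,y,0)$, and this element of $W$ equals
\begin{multline*}
(K\otimes\id-\id\otimes K)B\\
=\kappa\wedge g+f_2\wedge Tg+f_1\wedge\big(f_1*Xg-K(f_2\wedge g)\big)-f_1\otimes TXg ,
\end{multline*}
where $\kappa=Tf_2=P^{3x-2}$. By \eqref{pairs} for $r=1,2$,
\begin{equation}\label{triple}
\kappa\wedge g+f_1\otimes(XT-TX)g\in W[1].
\end{equation}
This is also true for constant $g$, and hence for all $g$.

Suppose first that $P\neq-1$. Then $D^3\kappa$ is the non-zero constant
$$
\lambda=P^{-2}(P-1)(P^2-1)(P^3-1),
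$$
and so $\kappa-\lambda f_3\in N_3$. Since $f_r\wedge g\in W[2]$ for $r\le2$, \eqref{triple} gives $f_3\wedge g\in W[2]$. By \eqref{pairs}, $f_2\otimes J^2TD^2g\in W[2]$. We also have $f_2\otimes N_2\subseteq W[2]$, because $f_2\wedge N_2\subseteq W[2]$. As $TD^2$ is surjective and $J^2\F+N_2=\F$, it follows that $W[3]=W[2]$.

Now let $P=-1$ and $\varepsilon(x)=(-1)^x$. Then $\kappa=\varepsilon\in N_2$, so $\kappa\wedge g\in W[1]$. We have $T=-\varepsilon(E-E^{-1})$. The operator $X'=-\varepsilon(E-2+E^{-1})$ satisfies $DX'=TD$, so $(X-X')g$ is constant for every $g$. Moreover,
$$
X'T-TX'=-4(E-E^{-1}),
$$
which is surjective. Since $T1=0$ and $f_1\otimes1\in W[1]$, \eqref{triple} gives $W[2]=W[1]$. \qed

\medskip

We can now finish the proof of Theorem~\ref{sum}. Encode a relation $\gamma$ by the Laurent polynomial
$$
\hat\gamma(u,v)=\sum_{x,y}\gamma(x,y)\,u^{x-y}v^y .
$$
As $W$ is invariant under $E\otimes E$ and its inverse, the relations that annihilate $W$ form a module over $\C[v^{\pm1}]$. If such a relation satisfies $\hat\gamma(1,v)=\hat\gamma(P,v)=0$, then it annihilates $N_2\otimes\F$, because $N_2=\langle1,P^x\rangle$. By Lemma~\ref{full} and \eqref{dense} it is then zero. So the module embeds in $\C[v^{\pm1}]^2$ and has rank at most $2$.

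On the other hand, $\alpha_2(x,y)=(P^y-P^x)/(P-1)$ is non-zero for arbitrarily large values of $y-x$. If there were an operator formula, \eqref{exchange} would provide three non-zero relations that annihilate $W$ and involve pairwise disjoint sets of exponents of $u$. These are linearly independent over $\C[v^{\pm1}]$, a contradiction. \qed

\medskip

We now give an additional weight $Q$ to each entry with $a_{i-1,j}<a_{i,j}<a_{i-1,j+1}$. The generating functions are again extended to $\Z^n$ as polynomials in the $k_j$ and the $P^{k_j}$.

\begin{theo}\label{PQ}
Let $P\ne0$, and suppose that $1-Q$ is not an integer power of $P$. The enumeration with respect to the product of $\prod_{i\ge1,\,j}P^{a_{i,j}}$ and the $Q$--weight has an operator formula if and only if $P=1$, or $Q=2$, or $Q=P^3=1$.
\end{theo}

{\it Proof.} The rule of setting (B) is \eqref{obvious} for the operator of \cite[Theorem 1]{F10}. By Section~\ref{master} and \cite[Section 4]{F10}, the generating function is therefore $Q^{1-n}\alpha_n(k_1,\ldots,k_n)$.

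The case $P=1$ is \cite[Theorem 1]{F10}, and the case $Q=1$ is Theorem~\ref{sum}. For $Q=2$ the rule is symmetric. Lemma~\ref{key} then shows by induction that $\alpha_n$ is antisymmetric, so we can take $V=\id$.

Let $P\ne1$ and $\tau=Q-1\notin\{0,1\}$. Put $W=W_2$, $z=P^x$ and
$$
B_f=z\otimes(P^{-1}E+\tau)f-(1+\tau P^{-1}E)f\otimes z .
$$
Direct computation gives
\begin{gather*}
(D\otimes D)B_f=(P-1)(1\otimes MDf-LDf\otimes1),\\
KB_f=(\tau-1)(1-P)\,z\,(1-P^{-1}E)(1-E)f,\\
(L\otimes L)B_f=(1+\tau P)B_{Lf},\qquad (M\otimes M)B_f=(P+\tau)B_{Mf}.
\end{gather*}
Apply the first assertion of Lemma~\ref{W}(b), with $j=2$, to $(P+\tau)B_{Mf}$. Apply the second, with $j=1$, to $(1+\tau P)B_{Lf}$. The difference shows that
$$
(P+\tau)\,1\otimes KB_{Mf}-(1+\tau P)\,KB_{Lf}\otimes1\in W .
$$
By Lemma~\ref{W}(a), $h\otimes1\equiv1\otimes ML^{-1}h$ modulo $W$. Since $E\,KB_f=KB_{PEf}$, we obtain $1\otimes L^{-1}KB_g\in W$, where
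\begin{align*}
g&=\big((P+\tau)(E+\tau)(1+\tau PE)-(1+\tau P)(1+\tau E)(PE+\tau)\big)f\\
&=\tau(\tau-1)(1-P)(1-E)(1-PE)f .
\end{align*}
Non-zero polynomials in $E$ are surjective on $\F$, so $1\otimes\F\subseteq W$. Lemma~\ref{W}(b) now gives $\ker D^r\otimes\F\subseteq W$ by induction on $r$. By \eqref{dense}, no non-zero relation annihilates $W$.

However, $\alpha_2$ is a non-zero multiple of $(P+\tau)P^y-(1+\tau P)P^x$, which is non-zero for arbitrarily large values of $y-x$. So an operator formula would provide a non-zero relation \eqref{exchange}. \qed

\section{Proof of Theorem~\ref{class}}\label{proofclass}

Multiplying a weight $w_{i,j}$ by a constant only rescales the functions $\alpha_n$. The formula of Theorem~\ref{colour} is normalized, so the condition is sufficient. For the converse we work in setting (A) and assume a normalized operator formula.

For $x\in\Z$ and $h\in\F$, define difference operators in one variable by
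$$
\xi_x(h)\,g=\big(U(h\otimes g)\big)(x,\cdot),\qquad \eta_x(h)\,g=\big(V(h\otimes g)\big)(x,\cdot).
$$
They generate a commutative algebra $\mathcal B$. To see this, apply one of $V_{1,3},V_{3,1}$ and one of $V_{2,3},V_{3,2}$ to $h\otimes h'\otimes g$ in either order, and specialize the first two variables. The normalization says that
$$
\xi_x(1)=\eta_x(1)=\id,\qquad \xi_x(h)1=\eta_x(h)1=h(x).
$$
In particular, $\chi(Y)=Y1$ defines an algebra homomorphism $\chi:\mathcal B\to\C$.

Let $\F_+$ be the space of functions that vanish for all sufficiently negative arguments. On $\F_+$, the operator $D=w^{-1}\Delta$ is invertible. In this section $J$ denotes its inverse, $Jg(x)=\sum_{l<x}w(l)g(l)$. For a weight $w_i$ we put
$$
T_i=w_i(x-1)\Delta-w_i(x)\nabla=w_i(x-1)w_i(x)\,\nabla D_i ,
$$
so that $K(f\wedge g)=T_ig$ whenever $D_if=1$.

\medskip

{\it Step 1: the basic identity.} Let $m\ge1$, and suppose that $w_{i,j}=w_i$ does not depend on $j$ for $i<m$. Fix $j$, and write $w_m=w_{m,j}$ and $\tilde w_m=w_{m,j+1}$. Define $f_0,\ldots,f_m$ by \eqref{fr}, and let $\tilde f_m$ and $\tilde J_m$ be formed with $\tilde w_m$ in place of $w_m$. For $g\in\F_+$, start from $1\wedge g\in W_j^{(m)}$ and apply Lemma~\ref{W}(b) $m$ times. This gives
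$$
f_m\otimes J_1\cdots J_{m-1}\tilde J_mg-J_1\cdots J_mg\otimes\tilde f_m-\sum_{r=0}^{m-1}f_r\otimes Y_rg\ \in W_j .
$$
The $Y_r$ are linear operators on $\F_+$, since $K$ maps a product with one factor in $\F_+$ into $\F_+$. If $\tilde w_m=w_m$, then $Y_{m-1}=J_1\cdots J_{m-1}T_mJ_m$.

Apply \eqref{exchange} to this element, with $x$ so negative that all the factors from $\F_+$ vanish near $x$. As an identity of functions of $y$, we obtain
\begin{equation}\label{basic}
\xi_x(f_m)J_1\cdots J_{m-1}\tilde J_mg-\eta_x(\tilde f_m)J_1\cdots J_mg=\sum_{r=0}^{m-1}\xi_x(f_r)Y_rg
\end{equation}
for all $x$ below a bound that depends on $g$.

Put $\Xi_m=\det_{0\le p,r\le m}\xi_{x+p}(f_r)\in\mathcal B$. By \eqref{dense},
$$
\chi(\Xi_m)=\det_{0\le p,r\le m} f_r(x+p)\neq0 .
$$
Let $\tilde\Xi_m$ be the same determinant with the last column replaced by $\eta_{x+p}(\tilde f_m)$. Take \eqref{basic} for $x,x+1,\ldots,x+m$, multiply by the cofactors of the last column, and add. The right--hand sides cancel. If $g$ is the indicator function of an integer $b$, the result is
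\begin{equation}\label{elim}
\big(\tilde w_m(b)\,\Xi_m-w_m(b)\,\tilde\Xi_m\big)J_1\cdots J_{m-1}\mathbf 1_{>b}=0,
\end{equation}
where $\mathbf 1_{>b}$ is the indicator function of $\{b+1,b+2,\ldots\}$. The same $x$ can be used for any two given values of $b$.

\medskip

{\it Step 2: the first row.} Let $m=1$ and evaluate \eqref{elim} far to the right. This gives
\begin{equation}\label{ratio}
\tilde w_m(b)\,\chi(\Xi_m)=w_m(b)\,\chi(\tilde\Xi_m).
\end{equation}
Hence $\tilde w_1/w_1$ is constant. After rescaling, $w_{1,j}=w_1$ for all $j$.

Now \eqref{basic} says that $(\xi_x(f_1)-\eta_x(f_1))f=T_1f$ for each $f\in\F_+$ and all sufficiently negative $x$. Given $Y\in\mathcal B$, choose $x$ so that this holds for both $f$ and $Yf$. It follows that $YT_1f=T_1Yf$. So $T_1$ commutes with $\mathcal B$.

Let $y_d(x)E^d$ be the highest term of a non-zero $Y\in\mathcal B$. As is usual for commuting difference operators, we compare the highest coefficients of $YT_1$ and $T_1Y$:
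$$
y_d(x)\,w_1(x+d-1)=w_1(x-1)\,y_d(x+1).
$$
Thus $y_d$ has no zeros. Consequently, every non-zero element of $\mathcal B$ is injective on $\F_+$.

\medskip

{\it Step 3: the other rows.} For $m>1$, injectivity shows that the operator in parentheses in \eqref{elim} is zero. So \eqref{ratio} holds again. By induction on $m$ and rescaling, we may assume that $w_{i,j}=w_i$ for all $i$ and $j$.

Substituting $f=J_1\cdots J_mg$ turns \eqref{basic} into
$$
\big(\xi_x(f_m)-\eta_x(f_m)\big)f=\sum_{r=0}^{m-1}\xi_x(f_r)Z_rf ,
$$
with operators $Z_r$ on $\F_+$ that do not depend on $x$. Here $Z_{m-1}$ equals
$$
X_m:=J_1\cdots J_{m-1}T_mD_{m-1}\cdots D_1 .
$$
Use this identity for $f$ and for $T_1f$. Since $T_1$ commutes with $\mathcal B$, we get
$$
\sum_{r=0}^{m-1}\xi_x(f_r)(Z_rT_1-T_1Z_r)f=0
$$
for all sufficiently negative $x$. By Cramer's rule, $\Xi_{m-1}$ kills each $(Z_rT_1-T_1Z_r)f$. As $\Xi_{m-1}$ is injective, $X_m$ commutes with $T_1=X_1$ for every $m$.

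\medskip

{\it Step 4: periodicity.} Assume that $X_m$ is a multiple of $X_1$, which is true for $m=1$. Then $X_{m+1}$ commutes with $X_m$. Write $u=w_m$ and $v=w_{m+1}$, and conjugate by $J_1\cdots J_m$. We find that the two operators
$$
T_{m+1}=v(x-1)\Delta-v(x)\nabla,\qquad T'=D_mT_mJ_m=u(x+1)\Delta-u(x-1)\nabla
$$
commute. The coefficients of $E^2$ and $E^{-2}$ give
$$
v(x-1)u(x+2)=u(x+1)v(x),\qquad v(x)u(x-2)=u(x-1)v(x-1).
$$
Hence $v(x)=p\,u(x+2)=q\,u(x-1)$ for some non-zero constants $p$ and $q$, and
$$
T_{m+1}-p\,T'=(p-q)\,u(x-1)\nabla .
$$
If $p\ne q$, then $u(x-1)\nabla$ commutes with $T'$. The coefficient of $E$ then shows that $u$ is constant, which forces $p=q$. So $p=q$ in any case.

Therefore $w_m$ has period $3$, $w_{m+1}(x)=q\,w_m(x-1)$, and $X_{m+1}=p\,X_m$. By induction, every $w_i(x)$ is a constant multiple of $w(x-i)$, where $w(x)=w_1(x+1)$. \qed

\section{Remarks and open problems}\label{future}

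Theorem~\ref{class} applies in particular to the weight $\prod_{i\ge1}Z_i^{\text{sum of row } i}$, which for Gelfand--Tsetlin patterns gives Schur polynomials. For monotone triangles it has a normalized operator formula only if all $Z_i$ equal the same cube root of unity. This indicates why the weights in \cite{FS} carry additional factors.

We do not know whether the word ``normalized'' can be dropped from Theorem~\ref{class}. Theorem~\ref{sum} shows that it can for the sum of the entries. Theorem~\ref{PQ} leaves out the cases in which $1-Q$ is a power of $P$, where $L$ and $M$ are not injective and our proof of Lemma~\ref{trunc} does not apply.

Finally, the negative results concern formulas of the type \eqref{def}. The proof of Theorem~\ref{sum} uses commutativity only to obtain \eqref{exchange}, so it also excludes any other kind of formula that implies such relations far from the diagonal. It does not exclude closed formulas of an altogether different shape.

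\end{document}
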